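\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\realp}{\operatorname{Re}}
\newcommand{\imagp}{\operatorname{Im}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\kB}{k_{\mathrm B}}

\begin{document}

\title{Global self-trapping and particle number scaling in cavity cooling of low field seekers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles repelled by blue-detuned light can be cooled and trapped near the nodes of a driven cavity mode, as single-particle simulations have shown. We treat the mirror-pumped cavity analytically for any particle number $N$, any pump and coupling strength, and with absorption. An explicit Lyapunov function shows that without noise every trajectory comes to rest, almost always with all particles on nodes, if $0\le-\Delta_{\mathrm c}\le\kappa\Delta_{\mathrm a}/\Gamma$. For negligible spontaneous emission this condition is sharp. With distinct trap frequencies each energy decays as $1/t$ with the single-particle coefficient. For identical particles the slowest decay is exactly $t^{-1/(2N-1)}$. With noise, trapping lasts for a time exponential in the photon number. To leading order in the inverse photon number the temperature is independent of $N$ and can approach $\hbar\kappa/2$.
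\end{abstract}

\maketitle

\section{Introduction}

Optical resonators offer a form of laser cooling that needs no closed atomic transition. A polarizable particle shifts the resonance of a driven mode, the field follows with a delay, and the resulting friction removes energy through the mirrors \cite{horak97,domokos03,ritsch13}. The effect has been observed with single atoms \cite{maunz04}, and its temperature scale is the cavity linewidth $\kappa$.

Most schemes hold the particle at an intensity maximum. Trapping in the dark perturbs it less. This has been realized for atoms in a cavity \cite{puppe07} and is being studied for resonant nanoparticles \cite{illetschek26}. Jungkind, Niedenzu and Ritsch \cite{jnr} showed that one blue-detuned mode can provide both the dark trap and the cooling. They simulated a single particle, located favourable parameters by scans, and found $\kB T\approx\hbar\kappa$ for a mirror pump. They left the scaling with particle number open.

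It is not obvious that one mode can stop many particles. In harmonic wells the field acts only on a collective coordinate \cite{gangl99}, and two atoms tend to lock in quadrature, where they nearly decouple from it \cite{asboth04}. Simulations of high field seekers show cooling of many atoms while the collective light shift is small, but heating once it moves the cavity through resonance \cite{horak01}. Analytic treatments of large-amplitude optomechanics usually prescribe a sinusoidal motion \cite{marquardt06,russo25}. Near a node the coupling is quadratic, and the resulting nonlinear damping is known for a single oscillator in theory \cite{nunnenkamp10} and experiment \cite{bullier21}.

Here we replace the parameter scans for the mirror pump by a proof that covers all $N$ and all coupling strengths. We find an explicit detuning window for global trapping and the exact dependence of the slowest cooling law on $N$. The tools are classical: storage functions \cite{willems72}, LaSalle's principle \cite{lasalle60} and normal forms. The main new ingredients are a storage function for the absorbing cavity and an estimate of how well $N$ pendula can hide their motion from it.

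We first recall the model. We then prove global trapping without noise, derive the cooling laws, and finally restore the noise. The longer estimates are in the appendices.

\section{Model}

\subsection{Semi-classical equations}

We consider $N$ weakly saturated particles on the axis of a standing-wave cavity, pumped through a mirror with amplitude $\eta>0$. The pump is detuned by $\Delta_{\mathrm a}>0$ from the atomic line of half-width $\Gamma$, and by $\Delta_{\mathrm c}$ from the cavity. Particle $j$ has mass $m_j$ and light shift per photon $U_j=g_j^2\Delta_{\mathrm a}/(\Delta_{\mathrm a}^2+\Gamma^2)>0$. With
\[
\delta_0=-\Delta_{\mathrm c},\quad \eps=\Gamma/\Delta_{\mathrm a},\quad \U=\sum_jU_j\cos^2(kx_j),
\]
the $N$-particle form \cite{horak01,domokos03} of the equations simulated in Ref.~\cite{jnr} is
\begin{subequations}\label{eq:model}
\begin{align}
\dot\alpha&=\eta-[\kappa+i\delta_0+(\eps+i)\U]\alpha+\xi_\alpha,\label{eq:field}\\
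\dot p_j&=\hbar kU_j|\alpha|^2\sin(2kx_j)+\xi_j,\\
\dot x_j&=p_j/m_j.
\end{align}
\end{subequations}
The white noises have strengths $\langle\xi_\alpha^*\xi_\alpha\rangle=\kappa+\eps\U$ and
\[
\langle\xi_j^2\rangle=2\hbar^2k^2\eps U_j|\alpha|^2(\sin^2kx_j+\tfrac25\cos^2kx_j).
\]
As in Ref.~\cite{jnr}, these equations omit the free-space Doppler force. We write $n=|\alpha|^2$.

Without noise, the equilibria have every particle at rest on a node or an antinode. We call an equilibrium \emph{nodal} if all particles are on nodes. The field then has its empty-cavity value $\alpha_*=\eta/(\kappa+i\delta_0)$, with $n_*=|\alpha_*|^2$. The well depths and trap frequencies are $V_j=\hbar U_jn_*$ and $\nu_j=(2k^2V_j/m_j)^{1/2}$.

The noise-free equations describe the limit of many photons. Let $n_*$ grow at fixed $\kappa$, $\delta_0$, $\eps$, $U_j$ and $\nu_j$, so that the recoil frequencies $\omega_{\mathrm R}=\hbar k^2/2m_j$ decrease as $1/n_*$. In the variables
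\begin{equation}\label{eq:scaled}
\alpha/\sqrt{n_*},\qquad x_j,\qquad p_j/n_*
\end{equation}
the drift does not depend on $n_*$, and all noise covariances are $O(1/n_*)$ on bounded sets. We omit the noise until Sec.~\ref{sec:noise}.

\subsection{Cavity cooling and heating}

Let $y_j$ be $k$ times the displacement from a node, and put $\zeta=\alpha/\alpha_*-1$. Define $W_j=V_j\sin^2y_j$, $W=\sum_jW_j$ and $E_j=p_j^2/2m_j+W_j$. Equations~\eqref{eq:model} become
\begin{subequations}\label{eq:local}
\begin{align}
\ddot y_j&=-\tfrac12\nu_j^2|1+\zeta|^2\sin2y_j,\\
\dot\zeta&=-(\kappa+i\delta_0)\zeta-(\eps+i)(1+\zeta)W/\hbar n_*,
\end{align}
\end{subequations}
and they imply
\begin{equation}\label{eq:Edot}
\dot E_j=-(n/n_*-1)\dot W_j.
\end{equation}
A weak modulation $W\propto e^{-i\omega t}$ produces $n/n_*-1=-\chi(\omega)W$, where
\begin{equation}\label{eq:chi}
\chi(\omega)=\frac{2}{\hbar n_*}\frac{\delta_0+\eps\kappa-i\eps\omega}{D(\omega)}
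\end{equation}
and $D(\omega)=\kappa^2+\delta_0^2-\omega^2-2i\kappa\omega$.

For one particle at small amplitude, $W_j$ oscillates at frequency $2\nu_j$ with amplitude $E_j/2$. The period average of Eq.~\eqref{eq:Edot} is then $-\gamma_jE_j^2$, with $\gamma_j=\nu_j\imagp\chi(2\nu_j)/4$, that is
\begin{equation}\label{eq:gamma}
\gamma_j=\frac{\nu_j^2\,[2\kappa\delta_0+\eps(\kappa^2-\delta_0^2+4\nu_j^2)]}{\hbar n_*|D(2\nu_j)|^2}.
\end{equation}
This is the familiar nonlinear damping of quadratic coupling. It gives no information about large amplitudes or correlated motion, to which we now turn.

\section{Analysis of the system dynamics}

\subsection{Longitudinal cavity pump}

We work in the detuning window
\begin{equation}\label{eq:window}
\delta_0\ge0,\qquad\kappa':=\kappa-\eps\delta_0\ge0,
\end{equation}
that is, $0\le-\Delta_{\mathrm c}\le\kappa\Delta_{\mathrm a}/\Gamma$. The case $\eps=0$ is included.

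\begin{result}\label{res:global}
Assume \eqref{eq:window}, with arbitrary $N$ and arbitrary positive $\kappa,\eta,U_j,m_j$.
(i) Every noise-free solution converges to an equilibrium.
(ii) Outside a set of initial conditions $(x,p,\alpha)$ of Lebesgue measure zero, the limit is nodal.
(iii) Nodal equilibria are asymptotically stable.
\end{result}

Neither the initial energy nor the ratio $NU_j/\kappa$ is restricted. The sign of the light shift is essential. Low field seekers can only raise the cavity frequency, so the instantaneous detuning $\delta=\delta_0+\U$ is never negative.

\subsubsection{Energy balance}

Write $\alpha=re^{-i\theta}$ with $-\pi<\theta\le\pi$. Equation~\eqref{eq:field} reads
\begin{equation}\label{eq:polar}
\dot r=\eta\cos\theta-(\kappa'+\eps\delta)r,\qquad
\dot\theta=\delta-\frac\eta r\sin\theta.
\end{equation}
The total kinetic energy obeys $\dot E_{\mathrm{kin}}=-\hbar n\dot\U$, so
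\begin{equation}\label{eq:mech}
\frac{d}{dt}(E_{\mathrm{kin}}+\hbar n\U)=\hbar\,\U\dot n.
\end{equation}
To evaluate the right side, write Eq.~\eqref{eq:field} as
\[
(\eps+i)\U\alpha=\eta-(\kappa+i\delta_0)\alpha-\dot\alpha.
\]
Multiply by $2(\eps-i)\dot\alpha^*$, use $\alpha\dot\alpha^*=\dot n/2+in\dot\theta$, and take the real part. This gives
\begin{equation}\label{eq:balance}
(1+\eps^2)\,\U\dot n=-\dot F_0-2\eps|\dot\alpha|^2-2\kappa'n\dot\theta,
\end{equation}
where
\[
F_0=(\delta_0+\eps\kappa)n-2\eta(\eps\realp\alpha-\imagp\alpha).
\]
Only the last term of Eq.~\eqref{eq:balance} can feed energy into the motion. The quantity $n\dot\theta$ is twice the rate at which $\alpha$ sweeps out area in the clockwise sense. We show next that it is bounded below by a total derivative.

\subsubsection{Lyapunov function}

Put $\psi=|\theta|$ and $R=re^{\eps\psi}$, and define
\[
h(\psi)=e^{\eps\psi}(\cos\psi-\eps\sin\psi),\qquad
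w(\psi)=\int_0^\psi e^{-2\eps s}ds.
\]
The function $w$ increases strictly. The function $h$ decreases strictly on $[0,\pi]$, because $h'=-(1+\eps^2)e^{\eps\psi}\sin\psi$. Extend it to $\psi<0$ by $h=1-\psi$. Since $\kappa'\ge0$, the equation
\[
\eta h(\psi_s)=\kappa'R
\]
then defines a continuous function $\psi_s(R)$ for all $R\ge0$. From Eq.~\eqref{eq:polar},
\begin{equation}\label{eq:Rdot}
\dot R=\eta[h(\psi)-h(\psi_s)]-
\begin{cases}0,&\theta>0,\\2\eps\delta R,&\theta<0.\end{cases}
\end{equation}
In the half plane $\theta>0$ the particle positions have dropped out.

Now define the locally Lipschitz function
\begin{equation}
\Phi(\alpha)=R^2w(\psi)-2\int_0^R\rho\,w(\psi_s(\rho))\,d\rho.
\end{equation}
Its derivative is $\dot\Phi=n\dot\psi-2R\dot R\,[w(\psi_s)-w(\psi)]$. The opposite monotonicities of $h$ and $w$ give
\[
G:=2\eta R\,[h(\psi)-h(\psi_s)]\,[w(\psi_s)-w(\psi)]\ge0,
\]
with equality only for $R=0$ or $\psi=\psi_s$.

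For $\theta>0$ we have $\dot\psi=\dot\theta$, and hence $n\dot\theta-\dot\Phi=G$. For $\theta<0$ we have
\begin{align*}
n(\dot\theta-\dot\psi)&=2n\delta+2\eta r\sin\psi,\\
2\eps R^2[w(\psi_s)-w(\psi)]&=n-R^2e^{-2\eps\psi_s}.
\end{align*}
Together with Eq.~\eqref{eq:Rdot} these give
\[
n\dot\theta-\dot\Phi=G+2\eta r\sin\psi+2\delta R^2e^{-2\eps\psi_s}\ge G.
\]
Solutions are analytic in $t$. So $\alpha$ is either real at isolated times only, or real throughout. In the latter case $\delta\equiv0$ and the formula for $\theta>0$ applies.

It follows that
\begin{equation}\label{eq:L}
L=E_{\mathrm{kin}}+\hbar n\U+\hbar F(\alpha),\qquad F=\frac{F_0+2\kappa'\Phi}{1+\eps^2},
\end{equation}
satisfies, for almost all $t$,
\begin{equation}\label{eq:Ldot}
\dot L\le-\frac{2\hbar}{1+\eps^2}\left(\eps|\dot\alpha|^2+\kappa'G\right)\le0.
\end{equation}
Equality holds in the first inequality when $\theta>0$.

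If $L$ is constant along a solution, then so is $\alpha$. For $\eps>0$ this is immediate. For $\eps=0$, the condition $G=0$ gives $\dot r=0$, and Eq.~\eqref{eq:polar} then fixes $\cos\theta$.

\subsubsection{Trajectories and final positions}

A constant field is nonzero, and by Eq.~\eqref{eq:field} it requires constant $\U$. The particles are then independent pendula whose potential energies have a constant sum. Harmonic oscillators can move in this way, for example two in quadrature. Pendula cannot.

To see this, consider a pendulum of depth $V$, mass $m$, small-amplitude frequency $\omega=(2k^2V/m)^{1/2}$ and energy $\mu V$. Unless it is at rest in an equilibrium, its potential energy is
\[
V\mu\,\sn^2\big(\omega(t-t_0)\,\big|\,\mu\big).
\]
This covers oscillation, the separatrix $\mu=1$, and rotation. The Jacobi function $\sn$ is meromorphic and has simple poles with residues $\pm\mu^{-1/2}$ \cite{dlmf}. Near each complex pole $t_p$ the potential energy is therefore
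\begin{equation}
\frac{m}{2k^2}\frac1{(t-t_p)^2}+O(1).
\end{equation}
The coefficient is positive for every particle and every energy, so poles cannot cancel in a sum. A sum that is constant for real $t$ is constant in the whole plane and has no poles. Hence no particle moves, and $L$ is constant only at equilibria.

We can now prove Result~\ref{res:global}. Take positions modulo half a wavelength. The field is bounded because $\dot r\le\eta-\kappa r$. The momenta are then bounded because $L$ does not increase. The limit set of a solution is thus compact, connected and invariant, and $L$ is constant on it \cite{lasalle60}. It consists of equilibria, of which there are finitely many, so it is a single point. This proves (i).

At an equilibrium the linearized particle and field equations decouple, and a particle on an antinode contributes a positive eigenvalue. By the centre-stable manifold theorem \cite{shub87}, all orbits that stay near such an equilibrium lie on a $C^1$ manifold of positive codimension. The initial conditions attracted to it lie in countably many preimages of this manifold under the time-one map, which is a diffeomorphism. They form a null set, which proves (ii).

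Finally, apply Eq.~\eqref{eq:Ldot} to the empty cavity, where $\alpha\to\alpha_*$ from every initial value. It shows that $F(\alpha)>F(\alpha_*)$ for $\alpha\ne\alpha_*$. So $L$ takes its minimum $L_*$ exactly at the nodal equilibria, and these are stable. As equilibria are isolated, (i) then gives (iii).

\subsection{Transverse pumping}

A side pump adds a term proportional to $\realp\alpha\sum_j\cos kx_j$ to the Hamiltonian. For $\eps=0$ the total energy still changes at the rate $-2\hbar\kappa n\dot\theta$. For $N\ge2$, however, $\sum_j\cos kx_j$ and $\U$ can be varied independently. A slow cycle of the positions can then take $\alpha$ around a loop in either sense, so no function like $\Phi$ exists. Result~\ref{res:global} does not cover this geometry, in which limit cycles have been predicted for condensates \cite{piazza15}.

\section{Cooling time}

The approach to the nodes is algebraic, and its exponent depends on whether the trap frequencies coincide. The excited-state population of particle $j$ is $U_jn\cos^2(kx_j)/\Delta_{\mathrm a}$, so it decays at least as fast as the energy.

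\subsection{Distinct trap frequencies}

In the window \eqref{eq:window} all $\gamma_j$ are positive, unless $\eps=\delta_0=0$. The following statements are proved in Appendix~\ref{app:distinct}.

\begin{result}\label{res:distinct}
(i) Let the $\nu_j$ be pairwise distinct and all $\gamma_j>0$. On every solution that converges to a nodal equilibrium, each particle either rests on its node for all times or obeys
\begin{equation}
\lim_{t\to\infty}t\,E_j(t)=1/\gamma_j.
\end{equation}
(ii) If some $\gamma_j<0$, the nodal equilibria are unstable, whatever the frequencies.
\end{result}

At late times each particle is thus cooled as if it were alone. The time at which this law sets in may depend on $N$ and on the frequency differences.

Part (ii) shows how little the window can be enlarged. For $\eps=0$, the nodal equilibria are stable if and only if $\Delta_{\mathrm c}\le0$. For $\eps>0$, they are unstable at weak pump whenever $\eps\delta_0/\kappa$ lies outside the interval with endpoints $1\pm\sqrt{1+\eps^2}$. For small $\eps$ this interval corresponds to $-\eps\kappa/2\lesssim\delta_0\lesssim2\kappa/\eps$, while Result~\ref{res:global} covers $0\le\delta_0\le\kappa/\eps$.

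\subsection{Identical particles}

\begin{result}\label{res:identical}
Let all $m_j$ be equal and all $U_j$ be equal. Assume \eqref{eq:window} with $\eps>0$ and $\delta_0>0$. Every solution that converges to a nodal equilibrium satisfies, for large $t$,
\begin{equation}\label{eq:slow}
\sum_jE_j(t)\le C\,t^{-1/(2N-1)}.
\end{equation}
The exponent is optimal for every $N$: some such solution satisfies $\sum_jE_j(t)\ge c\,t^{-1/(2N-1)}$ with $c>0$.
\end{result}

The mechanism is as follows. Let $u_j$ be the complex oscillation amplitudes. The $l$th harmonic of the light shift is, to leading order, proportional to $\sum_ju_j^{2l}$. These sums cannot vanish for all $l=1,\dots,N$ unless all $u_j$ do. At energy $E$ the field is therefore modulated at least at order $E^N$, and it dissipates a power at least of order $E^{2N}$.

Equal amplitudes with phases spaced by $\pi/N$ cancel the first $N-1$ harmonics and attain this bound. For $N=2$ this is the quadrature motion observed in the simulations of Ref.~\cite{asboth04}, and it cools as $t^{-1/3}$. Appendices~\ref{app:upper} and \ref{app:lower} give the proof.

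\section{Noise and kinetic temperature}\label{sec:noise}

We now restore the noise and use the scaled variables \eqref{eq:scaled}.

\begin{result}\label{res:noise}
Assume \eqref{eq:window}. Fix a scaled initial condition whose noise-free solution tends to a nodal equilibrium, as almost all do, and fix a neighbourhood of that equilibrium. There are $t_0,c>0$ such that, for large $n_*$, the solution of Eqs.~\eqref{eq:model} stays in this neighbourhood throughout $t_0\le t\le e^{cn_*}/\kappa$ with probability at least $1-e^{-cn_*}$.
\end{result}

The proof is a standard small-noise argument \cite{fw12} based on Result~\ref{res:global}. It is given in Appendix~\ref{app:noise}.

The residual energy follows from second-order averaging over the oscillation. Unlike Results~\ref{res:global}--\ref{res:noise}, the rest of this section is a leading-order expansion without an error bound. We take $\delta_0>0$ and let $n_*\to\infty$ at fixed $N$ and fixed $\eps n_*$.

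Shot noise adds to $n/n_*-1$ a fluctuation with correlation function $e^{-\kappa|t|}\cos(\delta_0t)/n_*$. Its spectrum is
\[
S(\omega)=\frac{2\kappa(\kappa^2+\delta_0^2+\omega^2)}{n_*|D(\omega)|^2}.
\]
By Eq.~\eqref{eq:Edot}, the particles exchange energy with the field only at $\omega=2\nu_j$. There the relation $S=2\kB T_j\imagp\chi/\omega$ holds with
\begin{equation}\label{eq:T}
\kB T_j=\hbar\,\frac{\kappa^2+\delta_0^2+4\nu_j^2}{4\delta_0}.
\end{equation}
This is the usual backaction temperature \cite{aspelmeyer14}, evaluated at twice the trap frequency. In addition, recoil at the node supplies the power $\Lambda_j=\langle\xi_j^2\rangle/2m_j=\eps\hbar\nu_j^2/2$.

For distinct frequencies the particles couple to independent spectral components. Dropping the index, the energy distribution of each obeys
\begin{equation}
\partial_tP=\partial_E\big[\gamma E^2(P+\kB T\partial_EP)+\Lambda E\,\partial_EP\big].
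\end{equation}
Its stationary solution is
\begin{equation}
P\propto(E+E_0)^{E_0/\kB T}e^{-E/\kB T},
\end{equation}
where
\[
E_0=\frac{\Lambda}{\gamma\kB T}=\frac{\eps n_*\hbar|D(2\nu)|^2}{\kappa(\kappa^2+\delta_0^2+4\nu^2)}.
\]
For $E_0\gg\kB T$ it approaches the Gaussian known from two-phonon cooling \cite{nunnenkamp10}.

Integrating the zero-flux condition gives $\langle E\rangle=\kB T\,[1+E_0P(0)]$. Since $P(E)\ge P(0)e^{-E/\kB T}$, normalization implies $P(0)\le1/\kB T$. The kinetic temperature, which equals $\langle E\rangle/\kB$, is thus fixed by
\begin{equation}\label{eq:mean}
\kB T\le\langle E\rangle\le\kB T+E_0,
\end{equation}
independently of $N$.

For identical particles and $\eps n_*\to0$, the Gibbs distribution at temperature \eqref{eq:T} is likewise stationary at this order. The field components at $2\nu$ act as a thermal bath at that temperature, and the remaining averaged terms are Hamiltonian and conserve $\sum_jE_j$.

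The strongest pump whose trajectories are shown in Ref.~\cite{jnr} has $\kappa=\delta_0=40$, $\Delta_{\mathrm a}=180$, $g=80$, $\Gamma=1$ and $\eta=120$ in units of $\omega_{\mathrm R}$. Then $n_*=4.5$ and $\nu^2\approx640\,\omega_{\mathrm R}^2$, and Eq.~\eqref{eq:mean} places $\langle E\rangle$ between $0.90\,\hbar\kappa$ and $0.95\,\hbar\kappa$. Despite the small photon number, this is close to the reported $\kB T\approx\hbar\kappa$.

Equation~\eqref{eq:T} attributes the excess over $\hbar\kappa/2$ to the term $4\nu^2$. It disappears for $\delta_0=\kappa$, $\nu\ll\kappa$ and $\eps n_*\ll1$. The mirror pump then reaches $\hbar\kappa/2$, half the simulated value. At the same time the bunching parameter $\langle\cos^2kx\rangle=\langle E\rangle/2V$ vanishes as $1/n_*$, and the mean excited-state population is $\kappa/4\Delta_{\mathrm a}$.

\section{Conclusions}

Within the semi-classical model and without noise, a single mirror-pumped mode brings any number of low field seekers to rest at its nodes, from almost every initial state. This holds in an explicit detuning window at all pump and coupling strengths. With noise the particles stay near the nodes for a time exponential in the photon number.

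The particle number enters through the cooling law. Identical particles can hide their motion well enough to slow the decay to $t^{-1/(2N-1)}$, but no further. Distinct trap frequencies restore the single-particle law, which suggests making the couplings unequal on purpose.

Several questions remain. We have not bounded the initial capture time, which can be long when the collective shift exceeds $\kappa$. We have shown that the slowest solutions exist, but not that they are typical. Transverse motion, the Doppler force and quantized motion lie outside the model.

\appendix

\section{Decay for distinct frequencies}\label{app:distinct}

Put $u_j=y_j+i\dot y_j/\nu_j$ and $|u|^2=\sum_j|u_j|^2$. Below, $c$ and $C$ denote positive constants that may change from line to line.

Consider a solution that stays in a small neighbourhood of a nodal equilibrium for $t\ge0$. By Eqs.~\eqref{eq:local},
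\[
\dot u_j=-i\nu_ju_j+O\big(|u_j|(|u|^2+|\zeta|)\big),
\]
and $E_j=V_j|u_j|^2[1+O(|u|^2)]$.

Let $\zeta_2$ be the quadratic form in $u,u^*$ that solves the field equation to second order for free harmonic motion. It exists because $\kappa>0$. The remainder $\zeta_1=\zeta-\zeta_2$ obeys
\[
\dot\zeta_1=-(\kappa+i\delta_0)\zeta_1+O(|u|^4+|u|^2|\zeta_1|).
\]
In a small enough neighbourhood, $|u|^4$ changes at a relative rate below $\kappa/4$. Integration then gives $|\zeta_1|\le C(|u|^4+e^{-\kappa t/2})$. Equation~\eqref{eq:Edot} becomes
\[
\dot E_j=-2V_j\nu_j\realp\zeta_2\,\imagp u_j^2+E_j\,O(|u|^4+e^{-\kappa t/2}).
\]

The first term is a sum of monomials, each a product of $u_j^2$ or $u_j^{*2}$ with $u_l^2$, $u_l^{*2}$ or $|u_l|^2$. For distinct frequencies only those proportional to $|u_j|^4$ do not oscillate. They add up to $-\gamma_jV_j^2|u_j|^4$, by the calculation leading to Eq.~\eqref{eq:gamma}.

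Any other monomial $M$ has a frequency $\omega\ne0$ and equals $d(iM/\omega)/dt$ up to the stated remainder. Absorbing these derivatives gives $\tilde E_j=E_j[1+O(|u|^2)]$ with
\begin{equation}\label{eq:tildeE}
\dot{\tilde E}_j=-\gamma_j\tilde E_j^2+\rho_j\tilde E_j,\qquad|\rho_j|\le C(|u|^4+e^{-\kappa t/2}).
\end{equation}

If all $\gamma_j>0$, the sum $\tilde E=\sum_j\tilde E_j$ satisfies $\dot{\tilde E}\le-c\tilde E^2+Ce^{-\kappa t/2}\tilde E$. Hence $\tilde E=O(1/t)$, and every $\rho_j$ is integrable. If $E_j$ vanishes once, it vanishes always. Otherwise $v=1/\tilde E_j$ solves $\dot v=\gamma_j-\rho_jv$, so $v/t\to\gamma_j$. This proves (i).

For (ii), place all particles except $j$ at rest on nodes, where they remain. If the equilibrium were stable, Eq.~\eqref{eq:tildeE} would hold for all $t\ge0$ and give $\dot{\tilde E}_j\ge c\tilde E_j^2-Ce^{-\kappa t/2}\tilde E_j$. Every positive solution of this inequality is unbounded, a contradiction.

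\section{Upper bound for identical particles}\label{app:upper}

For $\delta_0>0$ the phase $\theta_*$ of the nodal field lies in $(0,\pi/2)$, where $h'\ne0$. Near a nodal equilibrium $L$ is therefore smooth and $G\le C\dot R^2$. Since $\eps>0$,
\begin{equation}\label{eq:twosided}
c|\dot\alpha|^2\le-\dot L\le C|\dot\alpha|^2.
\end{equation}

Shift time so that the interval considered is $I=[0,\pi/\nu]$. Let $d=\|\dot\alpha\|_{L^2(I)}$, and let $u$ denote the amplitudes at $t=0$. We claim that, near the equilibrium,
\begin{equation}\label{eq:obs}
d\ge c|u|^{2N}.
\end{equation}

On $I$ we have $|\alpha(t)-\alpha(0)|\le Cd$. The field equation gives $\U=\imagp[(\eta-\dot\alpha)/\alpha]-\delta_0$, so $\U$ is within $Cd$ of a constant in $L^2(I)$.

Let $\tilde y_j$ be the pendulum motion with the same initial data and with $n$ frozen at $n(0)$. Denote its small-amplitude frequency by $\tilde\nu$, and put $\tilde u_j=y_j(0)+i\dot y_j(0)/\tilde\nu$. Gronwall's inequality gives $|y_j-\tilde y_j|\le Cd$. Thus $\sum_j\sin^2\tilde y_j$ is also within $Cd$ of a constant.

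The Fourier series of $\sn^2$ \cite[Eq.~22.11.13]{dlmf}, whose nome is $\mu/16+O(\mu^2)$, yields
\begin{align*}
\sin^2\tilde y_j&=b_j+\sum_{l\ge1}\big(a_{lj}e^{-2il\nu_j't}+\mathrm{c.c.}\big),\\
a_{lj}&=-4l\,(-\tilde u_j^2/16)^l+O(|u|^{2l+2}),
\end{align*}
with constant $b_j$ and $\nu_j'=\tilde\nu+O(|u|^2)$. The terms with $l>N$ sum to $O(|u|^{2N+2})$.

In the other terms, expand $e^{-2il(\nu_j'-\tilde\nu)t}$ to order $t^N$. Up to $O(|u|^{2N+2})$, the sum over $j$ then lies in the span of the functions $t^ae^{-2il\tilde\nu t}$ with $0\le a\le N$ and $|l|\le N$. These are linearly independent on $I$. Every coefficient is therefore bounded by a constant times the $L^2(I)$ norm, uniformly for $\tilde\nu$ near $\nu$. The coefficients with $a=0$ give
\[
\Big|\sum_j\tilde u_j^{2l}\Big|\le C(d+|u|^{2l+2}),\qquad l=1,\dots,N.
\]

By Newton's identities, the first $N$ power sums of the numbers $\tilde u_j^2$ vanish only if all these numbers vanish. By homogeneity and compactness of the unit sphere, some $l\le N$ has $|\sum_j\tilde u_j^{2l}|\ge c|u|^{2l}$. For small $|u|$ this proves Eq.~\eqref{eq:obs}.

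Next, average $(\kappa+i\delta_0)(\alpha-\alpha_*)=-\dot\alpha-(\eps+i)\U\alpha$ over $I$. This gives $|\alpha(0)-\alpha_*|\le C(d+|u|^2)$. For $\ell=L-L_*$ we obtain
\[
\ell(0)\le C(|u|^2+d^2)\le Cd^{1/N}.
\]
With Eq.~\eqref{eq:twosided},
\begin{equation}\label{eq:drop}
\ell(0)-\ell(\pi/\nu)\ge cd^2\ge c\,\ell(0)^{2N}.
\end{equation}
Iterating over successive intervals gives $\ell(t)\le Ct^{-1/(2N-1)}$. Since $\sum_jE_j\le C\ell$, Eq.~\eqref{eq:slow} follows.

\section{Existence of the slowest solutions}\label{app:lower}

Call a smooth function \emph{flat} if its Taylor series vanishes. We use the following theorem of Le Gal and Sanz S\'anchez \cite[Theorems 1 and 2]{legal23}. Suppose a formal curve is invariant under the Taylor series of a $C^\infty$ vector field, and this series is not identically zero along the curve. Then each half-branch of the curve has an actual trajectory asymptotic to it.

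\emph{Normal form.} In the coordinates $v=(u,\zeta)$, the linear part of Eqs.~\eqref{eq:local} is the damping $-\kappa$ on $\zeta$ plus the generator
\[
J=-i\operatorname{diag}(\nu,\dots,\nu,\delta_0).
\]
The equations are symmetric under the finite group $\mathcal G$ of permutations and sign changes of the $u_j$.

Apply the equivariant Poincar\'e--Dulac theorem \cite{gss88}, and realize the formal series by Borel's lemma with radial cutoffs. This gives a smooth, $\mathcal G$-equivariant, near-identity change of coordinates after which the vector field is $X_0+X_\infty$. Here $X_\infty$ is flat and $X_0$ contains only resonant monomials. The imaginary part of the resonance condition shows that $X_0$ commutes with $e^{\tau J}$. The real part shows that $X_0$ leaves $\zeta=0$ invariant.

In the new coordinates let $Z_0$ have $u_j=e^{i\pi j/N}$ and $\zeta=0$, and consider the plane
\[
\Pi=\{s\,e^{\varphi J/\nu}Z_0\}.
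\]
Within $\zeta=0$, it is the set on which the symmetry
\[
(u_1,\dots,u_N)\mapsto(u_2,\dots,u_N,-u_1)
\]
acts as multiplication by $e^{i\pi/N}$. It is therefore invariant under $X_0$. On $\Pi$ this field takes the form $\dot s=f(s)$, $\dot\varphi=\Omega(s)$, with $f=O(s^3)$ and $\Omega(0)=\nu$.

\emph{Order of $f$.} The physical field $\alpha$ is a $\mathcal G$-invariant function. On $\Pi$ it is thus a smooth function of $se^{-i\varphi}$ that is invariant under rotation by $\pi/N$. Hence $\partial_\varphi\alpha=O(s^{2N})$ and $\partial_s\alpha=O(s)$, so that $\dot\alpha=O(s^{2N}+s|f|)$ at points of $\Pi$.

On $\Pi$ we also have $\ell=c_0s^2+O(s^3)$ with $c_0>0$. Up to flat terms, $\dot L=f\partial_sL+\Omega\partial_\varphi L$. Averaging over $\varphi$ and using Eq.~\eqref{eq:twosided} gives, again up to flat terms,
\[
0\le-f\,[2c_0s+O(s^2)]\le C(s^{4N}+s^2f^2).
\]
Therefore $f=O(s^{4N-1})$.

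Moreover, $f$ is not flat. Otherwise a true solution starting on $\Pi$ would return to its starting point after the time $2\pi/\Omega$, up to a flat error. This would contradict Eq.~\eqref{eq:drop}. So $f$ has finite order, and its leading coefficient is negative. Small positive solutions of $\dot s=f(s)$ then tend to zero with
\begin{equation}\label{eq:slower}
s(t)\ge c\,t^{-1/(4N-2)}.
\end{equation}

\emph{An exact solution.} Choose $\varphi(s)$ with $d\varphi/ds=\Omega/f$ for $s>0$, and substitute $v=s\,e^{\varphi J/\nu}Z$ with $\dot s=f(s)$. The full equations become
\begin{align*}
\dot Z={}&\frac{X_0(sZ)}s-\frac fsZ-\frac\Omega\nu JZ\\
&+\frac1s\,e^{-\varphi J/\nu}X_\infty\big(s\,e^{\varphi J/\nu}Z\big).
\end{align*}
The first line is smooth at $s=0$ and vanishes for $Z=Z_0$. Each derivative of $\varphi$ grows at most like a power of $1/s$. The second line is therefore flat at $s=0$ and extends smoothly by zero to $s\le0$.

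For the resulting smooth vector field in $(s,Z)$, the line $Z=Z_0$ is a formal invariant curve. The Taylor series of the field does not vanish along it, because $f$ is not flat. The quoted theorem provides a trajectory with $s\to0^+$ and $Z\to Z_0$. It is an exact solution of the noise-free Eqs.~\eqref{eq:model} with $\sum_jE_j\ge cs^2$. Equation~\eqref{eq:slower} completes the proof of Result~\ref{res:identical}.

\section{Trapping time with noise}\label{app:noise}

We may take the neighbourhood to be open and bounded. By asymptotic stability it contains a closed ball $B$ about the equilibrium with two properties. All noise-free orbits from $B$ stay in a compact subset of the neighbourhood. After a common time $\tau$, they all lie in the concentric ball of half the radius.

Over a fixed time interval, and until it leaves a fixed bounded set, the noisy solution differs from the noise-free one by at most a constant times the supremum of the integrated noise. This follows from Gronwall's inequality. In the variables \eqref{eq:scaled} the integrated noise is a continuous martingale with quadratic variation at most $C/n_*$. By the exponential martingale inequality, it exceeds any fixed size with probability at most $Ce^{-c'n_*}$.

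Choose $t_0$ so that the noise-free solution lies in the smaller ball at $t_0$. Except with probability $Ce^{-c'n_*}$, the noisy solution is then in $B$. From any point of $B$, the probability of leaving the neighbourhood within time $\tau$, or of ending outside $B$, obeys the same bound. A union bound over $e^{cn_*}/\kappa\tau$ successive intervals, with $c<c'/3$, proves Result~\ref{res:noise}.

\end{document}
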